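\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\newenvironment{prf}{\noindent{\it Proof:}\ }{\hfill$\Box$\medskip}
\newcommand\p{\partial}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\ad{\mathrm{ad}\,}
\newcommand\res{\mathrm{res}\,}
\newcommand\bt{\mathbf{t}}
\newcommand\br{\mathbf{r}}
\newcommand\bs{\mathbf{s}}
\newcommand\bl{\mathbf{l}}

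\begin{document}

\title{Classification of the Symmetries of the Extended Kadomtsev--Petviashvili Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended Kadomtsev--Petviashvili hierarchy is known to have a $W_{1+\infty}\times W_{1+\infty}$ algebra of additional symmetries. We determine all its formal symmetries that are polynomial in the times and in the potentials of the dressing operators. They form a completion of the free product of two copies of $W_{1+\infty}$, and we give an explicit basis. The symmetries whose equations contain no infinite sums of fields are spanned by the known ones and one logarithmic flow.
\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili (KP) hierarchy is the system of Lax equations
\[
\frac{\p P}{\p t_k}=[(P^k)_+,P],\qquad P=\p+\sum_{i\ge1}v_i\p^{-i},\qquad \p=\frac{\mathrm d}{\mathrm dx},
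\]
where the subscripts $\pm$ select the nonnegative and the negative powers of $\p$. Following Szablikowski and B\l aszak \cite{SB}, Wu and Zhou \cite{WZ} studied an extension of it by a second Lax operator $\hat P$. Lu and Wu \cite{LW} wrote this extension in terms of dressing operators:
\[
\Phi=1+\sum_{i\ge1}a_i\p^{-i},\quad \hat\Phi=e^f\Big(1+\sum_{i\ge1}b_i\p^i\Big),\quad
P=\Phi\p\Phi^{-1},\quad \hat P=\hat\Phi\p^{-1}\hat\Phi^{-1}.
\]
To an operator $Q$ one attaches the vector field
\begin{equation}\label{XQ}
X_Q\Phi=-Q_-\Phi,\qquad X_Q\hat\Phi=Q_+\hat\Phi .
\end{equation}
The \emph{extended KP hierarchy} consists of the flows $X_{P^k}$ $(k\ge2)$ and $X_{\hat P^k}$ $(k\ge1)$, with times $t_k$ and $\hat t_k$, together with the translation in $t_1=x$.

Lu and Wu proved that this hierarchy is equivalent to a bilinear equation. They also introduced the Orlov--Schulman operators (cf.\ \cite{OS})
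\begin{equation}\label{M}
M=\Phi\Big(x+\sum_{k\ge2}kt_k\p^{k-1}\Big)\Phi^{-1},\qquad
\hat M=\hat\Phi\Big(x+\sum_{k\ge1}k\hat t_k\p^{-k-1}\Big)\hat\Phi^{-1},
\end{equation}
and showed that the operators
\begin{equation}\label{add}
M^mP^p,\qquad \hat M^m\hat P^{-p}\qquad(m\ge0,\ p\in\Z)
\end{equation}
generate a $W_{1+\infty}\times W_{1+\infty}$ algebra of additional symmetries. Tau functions were later obtained through the generically equivalent KP-mKP hierarchy \cite{GHW}. Feng, Geng and Wu \cite{FGW} constructed the same kind of symmetry algebra for that hierarchy and found its action on the tau functions.

Larger families of symmetries are known for related systems. Adler and van Moerbeke \cite[Section~2]{AvM} considered solutions of the 2-Toda lattice on which the two Lax operators can be multiplied. They observed that every polynomial in both Lax and both Orlov--Schulman operators then generates a symmetry, and they computed the brackets. Mixed products also occur for the two-component BKP hierarchy \cite{LH} and in dispersionless principal hierarchies \cite{CM,Ma}. These works construct symmetries. To our knowledge, no completeness theorem is available for the extended KP hierarchy, and the purpose of this paper is to prove one.

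We work with formal power series in the coefficients of $\Phi-1$ and $\hat\Phi-1$ and their derivatives. In this setting $P$ and $\hat P$ can always be multiplied. Define the \emph{potentials} $\ell_i$ by
\begin{equation}\label{ell}
\sum_{i<0}\ell_iz^i=\log\Big(1+\sum_{i\ge1}a_iz^{-i}\Big),\qquad
\sum_{i\ge0}\ell_iz^i=f+\log\Big(1+\sum_{i\ge1}b_iz^i\Big).
\end{equation}
Their derivatives are local expressions in the coefficients of $P$ and $\hat P$. We say that $X_Q$ has \emph{degree at most $m$} if $Q$ has total degree at most $m$ in $x$, the times and the undifferentiated potentials. Thus degree $0$ means local and autonomous, and the symmetries \eqref{add} have degree at most $m$.

Let $\cW=\C[x][\p,\p^{-1}]$ with $[\p,x]=1$. Its commutator algebra is $W_{1+\infty}$ without central extension. Put
\begin{equation}\label{Omega}
\begin{aligned}
\Omega_{rs}&=(\ad P)^{r-1}(-\ad M)^s(P-\hat P^{-1}),&& r\ge1,\ s\ge0,\\
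\Omega_{0s}&=(-\ad M)^{s-1}(\hat M-M),&& s\ge1 .
\end{aligned}
\end{equation}

\begin{thm}\label{main}
{\rm(i)} The field $X_Q$ is a symmetry of the extended KP hierarchy of degree at most $m$ if and only if
\begin{equation}\label{series}
Q=\sum M^a\,\Omega_{r_1s_1}\cdots\Omega_{r_ns_n}\,w_{a,\br,\bs}(P).
\end{equation}
The sum runs over all $n,a\ge0$ and all $(r_j,s_j)\ne(0,0)$ with $a+s_1+\dots+s_n\le m$. The Laurent polynomials $w_{a,\br,\bs}$ are arbitrary, and they are uniquely determined by $Q$.

{\rm(ii)} The associative algebra generated by $P^{\pm1},M,\hat P^{\pm1},\hat M$ is the free product $\cW*\cW$. That is, all relations follow from $[P,M]=[\hat P^{-1},\hat M]=1$.
\end{thm}

The Lie algebra of all symmetries of finite degree is therefore a completion of $\cW*\cW$, with the bracket \eqref{bracket} below. The symmetries \eqref{add} span only the two factors.

The flow generated by a mixed product usually contains infinite sums of fields. Our second result describes the symmetries of \emph{finite type}, which contain no such sums (Definition~\ref{fin}). Let
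\begin{equation}\label{Qlog}
Q_{\log}=[\log\p,\hat\Phi]\hat\Phi^{-1}-[\log\p,\Phi]\Phi^{-1},
\end{equation}
which is formally $\log P+\log\hat P$. Flows of this kind are familiar from extended Toda hierarchies \cite{CDZ,CM}.

\begin{thm}\label{main2}
The symmetries of finite degree and finite type are exactly those generated by linear combinations of the operators \eqref{add} and $Q_{\log}$. The operator $Q_{\log}$ is not in the span of \eqref{add}.
\end{thm}

The ``if'' part of Theorem~\ref{main}(i) and the bracket formula carry over the observations of \cite{AvM}. What is new is the converse, the absence of relations, and Theorem~\ref{main2}. The proofs use the factorization method of \cite{UT}, the symbolic method \cite{MNW}, and an analysis of resonances in the spirit of Zakharov and Schulman \cite{ZS}.

Section~2 sets up the algebra of operators. In Section~3 we reduce the symmetry condition to a linear system and construct the symmetries \eqref{series}. Section~4 proves the two theorems, and Section~5 comments on their scope.

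\section{Pseudo-differential operators}

Write $\Phi=1+u_-$ and $\hat\Phi=1+u_+$, where $u=\sum_{i\in\Z}u_i\p^i$. Let $\bt=(t_2,t_3,\dots;\hat t_1,\hat t_2,\dots)$ be the times other than $x$. A \emph{monomial} is a finite product of variables $u_i^{(r)}$ and times $\bt$. Its \emph{length} is the number of factors $u_i^{(r)}$, and its \emph{differential order} is the sum of their indices $r$. Define
\[
\cD=\Big\{\sum_{\mu}\mu\,w_\mu\ \Big|\ w_\mu\in\cW\Big\},
\]
where $\mu$ runs over all monomials and infinite sums are allowed. Let $\cA\subset\cD$ consist of the sums with all $w_\mu\in\C[x]$, and let $\cD^0\subset\cD$ consist of the sums without $\bt$. A sequence converges if each coefficient $w_\mu$ stabilizes.

The product is given by the rule $\p^iF=\sum_{r\ge0}\binom ir\p^r(F)\p^{i-r}$ for $F\in\cA$. Fix a monomial $\mu$. Only finitely many monomials arise from $\mu$ by deleting factors and lowering orders of derivatives, and the remaining monomials span a differential ideal. Modulo this ideal we have an ordinary algebra of pseudo-differential operators. Hence the product is well defined, continuous and associative. We have a splitting into subalgebras $\cD=\cD_-\oplus\cD_+$. The operators $\Phi$ and $\hat\Phi$ are invertible by the geometric series, and $P^{\pm1},\hat P^{\pm1},M,\hat M$ all lie in $\cD$.

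We shall use the derivation \cite{KK}
\[
[\log\p,A]=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}(\ad\p)^r(A)\,\p^{-r}
\]
of $\cD$. It preserves $\cW$, annihilates $\p$, and sends $x$ to $\p^{-1}$.

\begin{lem}\label{coord}
Let $U=\sum U_i\p^i\in\cD$.

{\rm(i)} The rule $u_i^{(r)}\mapsto\p^r(U_i)$ defines a continuous derivation of $\cA$ that annihilates $x$ and $\bt$ and commutes with $\p$.

{\rm(ii)} Suppose that $U$ contains neither $x$ nor $\bt$, and that $U_i=\pm u_i$ modulo terms of length at least $2$. Then the same rule defines a continuous automorphism of $\cA$ and of $\cD$.
\end{lem}
\begin{prf}
Only finitely many coefficients $w_\nu$ of $U$ can contribute to a given monomial $\mu$ in the $\p^r(U_i)$, and each of them is a polynomial in $x,\p^{\pm1}$. So $\mu$ occurs in $\p^r(U_i)$ for only finitely many $(i,r)$. Applying this to the divisors of $\mu$, we see that under either map $\mu$ occurs in the images of only finitely many monomials. Both maps are thus well defined and continuous. In (ii), after a change of signs, the map $\sigma$ is such that $1-\sigma$ raises length. Its inverse is $\sum_{n\ge0}(1-\sigma)^n$.
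\end{prf}

The derivations in (i) are called \emph{evolutionary fields}. They act on $\cD$ through the coefficients. Each evolutionary field $X$ has the form \eqref{XQ} for a unique $Q\in\cD$, namely
\[
Q=X(\hat\Phi)\hat\Phi^{-1}-X(\Phi)\Phi^{-1}.
\]
So the form \eqref{XQ} imposes no restriction.

By (ii), the $\ell_i^{(r)}$ may be used as coordinates in place of the $u_i^{(r)}$. The degree of an operator is understood in these coordinates: $Q$ has degree at most $m$ when it is annihilated by all partial derivatives of order $m+1$ in $x$, $\bt$ and the $\ell_i$. From \eqref{ell} we get
\begin{equation}\label{gauge}
\frac{\p}{\p\ell_i}=-X_{P^i}\quad(i<0),\qquad \frac{\p}{\p\ell_i}=X_{\hat P^{-i}}\quad(i\ge0).
\end{equation}
These \emph{gauge flows} send $\Phi$, respectively $\hat\Phi$, to its product with $\p^i$ on the right. They annihilate $P$ and $\hat P$. The coefficients of $\p-P$ and $\p-\hat P^{-1}$ have the linear terms $\ell_i'$. By the argument of Lemma~\ref{coord}(ii), the elements of degree $0$ are exactly the series in these coefficients and their derivatives.

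\section{The extended KP hierarchy and its symmetries}

\subsection{The symmetry condition}

A \emph{symmetry} is an evolutionary field that commutes with
\[
D_k=\frac{\p}{\p t_k}+X_{P^k}\quad(k\ge2),\qquad \hat D_k=\frac{\p}{\p\hat t_k}+X_{\hat P^k}\quad(k\ge1).
\]
Here the partial derivatives refer to explicit dependence. Commutation with the $t_1$-flow $\p$ is automatic. Let $\cS_m$ be the set of $Q\in\cD$ of degree at most $m$ for which $X_Q$ is a symmetry, and let $\cS=\bigcup_m\cS_m$.

Put
\[
g=\Phi^{-1}\hat\Phi=1+\gamma,\qquad \gamma=\sum_{l\in\Z}c_l\p^l .
\]
Since $\gamma=u_+-u_-+\cdots$, the $c_l^{(r)}$ are coordinates by Lemma~\ref{coord}. Equation \eqref{XQ} becomes
\begin{equation}\label{Xg}
X_Qg=qg,\qquad q=\Phi^{-1}Q\Phi .
\end{equation}
For $h\in\C[z^{\pm1}]$ we find $X_{h(P)}g=h(\p)g$ and $X_{h(\hat P^{-1})}g=gh(\p)$. Hence the derivations
\[
L_h=X_{h(P)}-\ad h(\p),\qquad R_h=X_{h(\hat P^{-1})}
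\]
of $\cD$ commute with one another and preserve $\cD^0$. They annihilate $\p$ and satisfy
\begin{equation}\label{LR}
L_hg=R_hg=gh(\p),\qquad L_hx=-h'(\p),\qquad R_hx=0 .
\end{equation}
Moreover $L_1=R_1$ and $R_z-L_z=\p/\p x$, the explicit derivative in $x$.

\begin{prp}\label{reduce}
The field $X_Q$ is a symmetry if and only if
\begin{equation}\label{lin}
\frac{\p q}{\p t_k}=-L_{z^k}q\quad(k\ge2),\qquad \frac{\p q}{\p\hat t_k}=-R_{z^{-k}}q\quad(k\ge1).
\end{equation}
Such operators $Q$ form an associative algebra, and $Q\mapsto q^0:=q|_{\bt=0}$ is a topological isomorphism of this algebra onto $\cD^0$. Furthermore, $Q\in\cS_m$ if and only if $q^0$ is annihilated by every product of $m+1$ of the derivations $L_h,R_h$.
\end{prp}
\begin{prf}
An evolutionary field vanishes if it annihilates $g$. By \eqref{Xg},
\[
[D_k,X_Q]g=(D_kq-[\p^k,q])g,\qquad [\hat D_k,X_Q]g=(\hat D_kq)g,
\]
which gives \eqref{lin}. The unique solution of \eqref{lin} with initial value $q^0$ is
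\[
q=\exp\Big(-\sum_{k\ge2}t_kL_{z^k}-\sum_{k\ge1}\hat t_kR_{z^{-k}}\Big)q^0 .
\]
This proves the second assertion. By \eqref{lin} and \eqref{gauge}, we have $\Phi^{-1}(\p Q/\p y)\Phi=Kq$ with $K$ given by the table
\[
\begin{array}{c|ccccc}
y&t_k\ (k\ge2)&\hat t_k&x&\ell_i\ (i<0)&\ell_i\ (i\ge0)\\ \hline
K&-L_{z^k}&-R_{z^{-k}}&R_z-L_z&-L_{z^i}&R_{z^i}
\end{array}
\]
The operator $Kq$ again solves \eqref{lin}, with initial value $Kq^0$, so the formula can be iterated. Since $L_1=R_1$, the entries $K$ span the same space as all the $L_h$ and $R_h$. The last assertion follows.
\end{prf}

\begin{rmk}
Every $q^0\in\cD^0$ extends to a formal symmetry. Some condition such as finite degree is therefore needed for a classification to have content.
\end{rmk}

\subsection{Symmetries generated by products}

Using \eqref{LR} one checks \eqref{lin} for $Q=P^{\pm1},M,\hat P^{\pm1},\hat M$. The correspondence of Proposition~\ref{reduce} is
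\[
P\mapsto\p,\qquad M\mapsto x,\qquad \hat P^{-1}\mapsto g\p g^{-1},\qquad \hat M\mapsto gxg^{-1}.
\]
We have $P^{\pm1},\hat P^{\pm1}\in\cS_0$ and $M,\hat M\in\cS_1$. Each $\cS_m$ is closed, and $\cS_m\cS_{m'}\subset\cS_{m+m'}$ by the Leibniz rule.

Introduce the commuting derivations $\delta_1A=[\p,A]$ and $\delta_2A=[A,x]$, and write $A_{rs}=\delta_1^r\delta_2^sA$. The operators \eqref{Omega} correspond to
\begin{equation}\label{omega}
\omega_{rs}=\delta_1^{r-1}\delta_2^s(g_{10}g^{-1})\quad(r\ge1),\qquad
\omega_{0s}=\delta_2^{s-1}(g_{01}g^{-1})\quad(s\ge1).
\end{equation}

\begin{prp}\label{exist}
Every series \eqref{series} converges and belongs to $\cS_m$.
\end{prp}
\begin{prf}
The monomials in $\omega_{r_1s_1}\cdots\omega_{r_ns_n}$ have length at least $n$ and differential order at least $\sum r_j$. Since $a+\sum s_j$ is bounded, each monomial receives finitely many contributions. Thus the series for $q^0$ converges, and so does the series for $Q$. Each term lies in $\cS_m$ because $\Omega_{rs}\in\cS_s$.
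\end{prf}

\begin{prp}[cf.\ {\cite[Lemma~2.1]{AvM}}]
We have $[X_Q,X_{Q'}]=X_{\{Q,Q'\}}$, where
\begin{equation}\label{bracket}
\{Q,Q'\}=d_QQ'-d_{Q'}Q-[Q,Q'].
\end{equation}
Here $d_Q=X_Q+\ad Q_-$ is a continuous derivation satisfying
\[
d_QP=d_QM=0,\qquad d_Q\hat P=[Q,\hat P],\qquad d_Q\hat M=[Q,\hat M].
\]
\end{prp}
\begin{prf}
The values of $d_Q$ follow from \eqref{XQ}, as does the identity $\Phi^{-1}(d_QQ')\Phi=X_Qq'$. By \eqref{Xg}, $[X_Q,X_{Q'}]g=(X_Qq'-X_{Q'}q-[q,q'])g$.
\end{prf}

Together with Theorem~\ref{main}, this gives $\{\cS_m,\cS_{m'}\}\subset\cS_{m+m'}$.

\begin{exa}
Write $\hat P=(\p-f')^{-1}\rho+\sum_{j\ge0}\p^j\tilde v_j$, using the form of $\hat P_-$ found in \cite{LW}. Since $X_Qv_1=(\res Q)'$, the local symmetry generated by $P\hat P$ acts by
\[
X_{P\hat P}\,v_1=\big(\rho f'+v_1\tilde v_0+v_2\tilde v_1+v_3\tilde v_2+\cdots\big)' .
\]
Local symmetries need not commute. Formula \eqref{bracket} gives
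\[
\{P\hat P^{-1},\hat P^{-1}P\}=-[P,\hat P^{-1}]^2,
\]
which is nonzero by Theorem~\ref{main}(ii).
\end{exa}

\section{Classification of the symmetries}

By Proposition~\ref{reduce} we may work in $\cD^0$, and we write $q$ for $q^0$. We first use the differences $L_h-R_h$, and then the derivations $R_h$.

\subsection{Words and their symbols}

The operators
\[
\gamma_{rs}=\sum_l l(l-1)\cdots(l-s+1)\,c_l^{(r)}\p^{l-s}\qquad(r,s\ge0)
\]
will be called \emph{letters}; in particular $\gamma_{00}=\gamma$. A \emph{normal series} is a sum
\begin{equation}\label{normal}
\sum x^a\gamma_{r_1s_1}\cdots\gamma_{r_ns_n}\,w_{a,\br,\bs}(\p),\qquad w_{a,\br,\bs}\in\C[z^{\pm1}],
\end{equation}
in which the \emph{height} $a+\sum s_j$ is bounded. It converges for the reason given in Proposition~\ref{exist}. The rules
\begin{equation}\label{rules}
\gamma_{rs}x=x\gamma_{rs}+\gamma_{r,s+1},\quad h(\p)x=xh(\p)+h'(\p),\quad
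h(\p)\gamma_{rs}=\sum_{e\ge0}\frac1{e!}\gamma_{r+e,s}h^{(e)}(\p)
\end{equation}
bring products into this form without permuting the letters.

We also use independent copies $\gamma^j=\sum_lc^j_l\p^l$, $1\le j\le n$, of $\gamma$. A \emph{multilinear normal series} is defined as in \eqref{normal}, with each word containing one letter from each copy, in any order.

Let $B$ be any operator that does not contain $x$ and is linear in each copy:
\[
B=\sum_{\bl,\br}(c^1_{l_1})^{(r_1)}\cdots(c^n_{l_n})^{(r_n)}\,b_{\bl,\br}(\p).
\]
Put $\Lambda=\C[z^{\pm1}][[\xi_1,\dots,\xi_n]]$. The \emph{symbol} of $B$ is the $\Lambda$-linear map
\[
T_B:\Lambda[p_1^{\pm1},\dots,p_n^{\pm1}]\to\Lambda,\qquad T_B(p^{\bl})=\sum_{\br}\xi^{\br}b_{\bl,\br}(z).
\]
It determines $B$. With $\xi_*=\xi_1+\dots+\xi_n$, the substitution $\gamma^j=e^{\xi_jx}\varphi_j(\p)$ turns $B$ into $e^{\xi_*x}\,T_B\big(\prod\varphi_j(p_j)\big)\big|_{z=\p}$.

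For a permutation $\sigma$ of $1,\dots,n$, define a point $\zeta^\sigma$, whose coordinates are units of $\Lambda$, by
\[
\zeta^\sigma_{\sigma(j)}=z+\xi_{\sigma(j+1)}+\dots+\xi_{\sigma(n)} .
\]
Consider the product of the letters $\gamma^j_{r_js_j}$ in the order $j=\sigma(1),\dots,\sigma(n)$, followed by $w(\p)$. Since $\varphi(\p)e^{\xi x}=e^{\xi x}\varphi(\p+\xi)$, its symbol is
\begin{equation}\label{symbol}
\varphi\longmapsto\xi^{\br}w(z)\,(\p_p^{\bs}\varphi)(\zeta^\sigma).
\end{equation}
We also put $y_j=z+\xi_{j+1}+\dots+\xi_n$ for $0\le j\le n$, and let $\K$ be an algebraic closure of the fraction field of $\Lambda$.

\begin{lem}\label{unique}
{\rm(i)} If $\sigma\ne\tau$, then among the differences $\zeta^\sigma_j-\zeta^\tau_j$ there are two linearly independent linear forms in $\xi$.

{\rm(ii)} The coefficients of a normal series, or of a multilinear normal series, are determined by its sum.
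\end{lem}
\begin{prf}
(i) Choose $i,j$ such that $i$ precedes $j$ in $\sigma$ and follows it in $\tau$. The $i$-th difference contains $\xi_j$ but not $\xi_i$. The $j$-th difference contains $\xi_i$ but not $\xi_j$.

(ii) Different powers of $x$ and different lengths can be treated separately. The points $\zeta^\sigma$ are distinct, so the functionals $\varphi\mapsto(\p_p^{\bs}\varphi)(\zeta^\sigma)$ are linearly independent over $\K$. By \eqref{symbol} this settles the multilinear case. For \eqref{normal}, polarize: substitute $\gamma=\gamma^1+\dots+\gamma^n$ and take the multilinear part. The words in the order $1,\dots,n$ then carry the original coefficients.
\end{prf}

Put $C_h=L_h-R_h$. This is the evolutionary field $\gamma\mapsto[h(\p),\gamma]$ minus $\ad h(\p)$. It preserves length in the coordinates $c_l^{(r)}$, and
\begin{equation}\label{C}
C_h\gamma=C_h\p=0,\qquad C_hx=-h'(\p),\qquad C_z=-\p/\p x .
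\end{equation}

\begin{prp}\label{key}
An operator $q\in\cD^0$ is annihilated by all products $C_{h_0}\cdots C_{h_m}$ if and only if it is a normal series of height at most $m$.
\end{prp}
\begin{prf}
A term of height at most $m$ is a polynomial in $\gamma,\p^{\pm1},x$ of degree at most $m$ in $x$. So sufficiency follows from \eqref{C}.

For necessity, assume first that $q$ does not contain $x$. We may assume that it is homogeneous of length $n\ge1$. Let $T$ be the symbol of its polarization. For $h\in\C[z]$, the derivation $C_h$ replaces $T$ by $\varphi\mapsto T(E_h\varphi)$, where
\[
E_h=\sum_{j=1}^n\big(h(p_j+\xi_j)-h(p_j)\big)-\big(h(z+\xi_*)-h(z)\big).
\]
Thus the $\K$-linear extension of $T$ vanishes on $J^{m+1}$, where $J\subset\K[p_1^{\pm1},\dots,p_n^{\pm1}]$ is the ideal generated by the $E_h$.

\emph{Step 1: the zeros of $J$.} Set $p_0=z+\xi_*$ and $\xi_0=-\xi_*$. Then $E_h=\sum_{j=0}^n\big(h(p_j+\xi_j)-h(p_j)\big)$. By Newton's identities, all $E_h$ vanish exactly when $p_j+\xi_j=p_{\pi(j)}$ for some permutation $\pi$ of $0,\dots,n$. The sum of the $\xi_j$ over each cycle of $\pi$ is then zero. No proper nonempty subset of $\xi_0,\dots,\xi_n$ has sum zero, so $\pi$ is a single cycle. Following it from $0$ gives $p_{\pi(0)}=z$, $p_{\pi^2(0)}=z+\xi_{\pi(0)}$, and so on. Hence the zeros of $J$ are the points $\zeta^\sigma$.

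These zeros are simple. By symmetry it suffices to take $\sigma=\mathrm{id}$, where
\[
\frac{\p E_h}{\p p_j}=h'(y_{j-1})-h'(y_j).
\]
The $y_0,\dots,y_n$ are distinct, so these gradients span $\K^n$. Therefore $J^{m+1}$ is the intersection of the $(m+1)$-th powers of the maximal ideals of the points $\zeta^\sigma$, and
\begin{equation}\label{T}
T(\varphi)=\sum_\sigma\sum_{|\bs|\le m}w_{\sigma,\bs}\,(\p_p^{\bs}\varphi)(\zeta^\sigma),\qquad w_{\sigma,\bs}\in\K .
\end{equation}

\emph{Step 2: the coefficients lie in $\Lambda$.} Fix $\sigma$ and a prime ideal $\mathfrak p\subset\Lambda$ of height one. Two independent linear forms in $\xi$ generate a prime ideal of height two. So by Lemma~\ref{unique}(i), for each $\tau\ne\sigma$ there is an index $j(\tau)$ with $\zeta^\sigma_{j(\tau)}-\zeta^\tau_{j(\tau)}\notin\mathfrak p$. Let
\[
\varphi_0=\prod_{\tau\ne\sigma}\big(p_{j(\tau)}-\zeta^\tau_{j(\tau)}\big)^{m+1}.
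\]
Then $\varphi_0(\zeta^\sigma)$ is a unit of the localization $\Lambda_{\mathfrak p}$. Apply \eqref{T} to $\varphi=\varphi_0\prod_j(p_j-\zeta^\sigma_j)^{s_j}$. The left side lies in $\Lambda$. The right side is $\bs!\,\varphi_0(\zeta^\sigma)w_{\sigma,\bs}$ plus a $\Lambda$-linear combination of the $w_{\sigma,\bs'}$ with $|\bs'|>|\bs|$. Descending induction on $|\bs|$ gives $w_{\sigma,\bs}\in\Lambda_{\mathfrak p}$.

The ring $\Lambda$ is a regular Noetherian domain, hence the intersection of its localizations at primes of height one. Thus $w_{\sigma,\bs}\in\Lambda$. Expanding these coefficients in $\xi$ and using \eqref{symbol}, we see that the polarization of $q$ is a multilinear normal series of height at most $m$. Setting all $\gamma^j=\gamma$ and dividing by $n!$ recovers $q$.

\emph{Step 3: dependence on $x$.} Since $C_z=-\p/\p x$, a general $q$ has some degree $a\le m$ in $x$. Its leading coefficient $q^{[a]}=(-C_z)^aq/a!$ is annihilated by all products of $m-a+1$ derivations $C_h$. By the previous steps, $x^aq^{[a]}$ is a normal series of height at most $m$. Subtract it and use induction on $a$.
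\end{prf}

\subsection{Symmetries of finite degree}

Let $\cF$ be the algebra of formal series in the letters $\gamma_{rs}$, now regarded as free noncommuting variables. By Lemma~\ref{unique}, a normal series has a unique expression
\[
q=\sum_{a,b}x^aq_{a,b}\,\p^b,\qquad q_{a,b}\in\cF .
\]
The derivations $\delta_1,\delta_2$ act on $\cF$ by raising indices, so \eqref{omega} defines elements $\omega_{rs}\in\cF$. Each $\omega_{rs}$ equals $\gamma_{rs}$ plus longer words, and in all these words the first indices add up to $r$ and the second to $s$. Consequently $\gamma$ and the $\omega_{rs}$ form another system of free generators of $\cF$. The coefficient of a word in one system is a finite linear combination of coefficients of words in the other, with the same index sums.

It remains to exclude the undifferentiated generator $\gamma$. Adjoin to $\cF$ a free letter $\theta$ with $\delta_1\theta=\delta_2\theta=0$, and define a derivation $\Theta$ by
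\[
\Theta g_{rs}=g_{rs}\theta,\qquad\Theta\theta=0 .
\]
Here $g_{00}=1+\gamma$, and $g_{rs}=\gamma_{rs}$ otherwise. This derivation commutes with $\delta_1,\delta_2$ and annihilates $g_{10}g^{-1}$ and $g_{01}g^{-1}$. Hence $\Theta\omega_{rs}=0$.

\begin{lem}\label{theta}
Let $q$ be a normal series with $R_h^{m+1}q=0$ for all $h\in\C[z]$. Then $\Theta^{m+1}q_{a,b}=0$ for all $a,b$.
\end{lem}
\begin{prf}
The derivation $R_h$ annihilates $x$ and $\p$, and
\[
R_hg_{rs}=\sum_{e=0}^s\binom se g_{r,s-e}\,h^{(e)}(\p).
\]
Introduce letters $\theta_0=\theta,\theta_1,\theta_2,\dots$ that commute with one another but not with the $\gamma_{rs}$. Let $\tilde\Theta$ be the derivation given by the same formula, with $\theta_e$ in place of $h^{(e)}(\p)$ and with $\tilde\Theta\theta_e=0$.

Fix $a,n,\bs$. In $\sum_bz^b\,\tilde\Theta^{m+1}q_{a,b}$, keep the words whose $\gamma$-letters are $\gamma_{r_1s_1},\dots,\gamma_{r_ns_n}$ in this order, for arbitrary $\br$. Replace the $j$-th of these letters by $\xi_j^{r_j}$. Replace each $\theta_e$ that stands after exactly $j$ of them by a commuting variable $\theta_{e,j}$. This encoding loses no information. The result $\Pi$ is a polynomial over $\Lambda$ in finitely many $\theta_{e,j}$: the height of $q$ is bounded, and each word arises from finitely many words of $q$.

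By the last rule in \eqref{rules}, moving a factor $h^{(e)}(\p)$ from position $j$ to the right end replaces it by $h^{(e)}(y_j)$. So the generating series of the coefficients of $x^a\gamma_{r_1s_1}\cdots\gamma_{r_ns_n}$ in $R_h^{m+1}q$ is the value of $\Pi$ at $\theta_{e,j}=h^{(e)}(y_j)$. By Lemma~\ref{unique} this value is zero for all $h\in\C[z]$. It depends polynomially on the coefficients of $h$, so it is zero for all $h\in\K[z]$. The $y_j$ are distinct, and Hermite interpolation gives $\Pi=0$. Now put $\theta_{e,j}=0$ for $e>0$.
\end{prf}

\begin{lem}\label{nogamma}
If $F\in\cF$ and $\Theta^{m+1}F=0$, then $F$ is a series in the $\omega_{rs}$ alone.
\end{lem}
\begin{prf}
Expand $F$ in the words
\[
\gamma^{e_0}\omega_{r_1s_1}\gamma^{e_1}\cdots\omega_{r_ns_n}\gamma^{e_n}.
\]
Fix the letters $\omega$, an index $j$, and all exponents $e_i$ with $i\ne j$. Summing over $e_j$ gives a one-variable series $F_0(\gamma)$. We must show that it is constant.

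Whenever $\Theta$ acts on a letter it leaves a $\theta$ at that place. The terms of $\Theta^{m+1}F$ in which every $\theta$ lies in the $j$-th gap therefore give $\Theta^{m+1}F_0=0$. Hence
\[
e^\Theta F_0=F_0\big(e^\theta-1+\gamma e^\theta\big)
\]
has degree at most $m$ in $\theta$. Its part without $\gamma$ is $G(\theta)=F_0(e^\theta-1)$. Its part consisting of the words $\theta^i\gamma$ is
\[
\frac{G(\theta)-G(0)}{e^\theta-1}\,\gamma .
\]
So both $G(\theta)$ and $(G(\theta)-G(0))/(e^\theta-1)$ are polynomials. Since $e^\theta$ is not a rational function, $G$ is constant, and so is $F_0$.
\end{prf}

\noindent{\it Proof of Theorem~\ref{main}:}
(i) Sufficiency is Proposition~\ref{exist}. Conversely, let $Q\in\cS_m$. By Propositions~\ref{reduce} and~\ref{key}, $q$ is a normal series of height at most $m$, and $R_h^{m+1}q=0$ for all $h$. By Lemmas~\ref{theta} and~\ref{nogamma}, each $q_{a,b}$ is a series in the $\omega_{rs}$. The change of generators preserves index sums, and each word still comes with finitely many $b$. Thus
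\[
q=\sum x^a\omega_{r_1s_1}\cdots\omega_{r_ns_n}w_{a,\br,\bs}(\p),\qquad a+\sum s_j\le m .
\]
The coefficients are unique by Lemma~\ref{unique}. The isomorphism of Proposition~\ref{reduce} turns this expansion into \eqref{series}.

(ii) Denote the two copies of $w\in\cW$ in $\cW*\cW$ by $w$ and $\hat w$. We must show that the homomorphism to $\cD^0$ given by $w\mapsto w$, $\hat w\mapsto gwg^{-1}$ is injective. As in the description of free products by noncommutative forms \cite{CQ}, put $\Delta w=\hat w-w$. Then $\Delta1=0$ and
\[
(\Delta w)w'=\Delta(ww')-w\Delta w'-\Delta w\,\Delta w' .
\]
So the span of the elements $w_0\Delta w_1\cdots\Delta w_n$ is a left ideal containing $1$, and it is the whole algebra. The image of such an element is $w_0[\gamma,w_1]\cdots[\gamma,w_n]$ plus terms of greater length. It suffices to prove that this expression defines an injective map on $\cW\otimes(\cW/\C)^{\otimes n}$.

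First, the map $w_0\otimes\dots\otimes w_n\mapsto w_0\gamma w_1\cdots\gamma w_n$ is injective on $\cW^{\otimes(n+1)}$. Indeed, take $w_j=x^{a_j}\p^{b_j}$ and bring the product into normal form by \eqref{rules}. Record $x^a\gamma_{r_1s_1}\cdots\gamma_{r_ns_n}\p^b$ as $x^a\xi^{\br}\eta^{\bs}z^b$. The terms of greatest height give
\[
\prod_{j=0}^n(x+\eta_1+\dots+\eta_j)^{a_j}\,y_j^{b_j}.
\]
These expressions are linearly independent, because the $2n+2$ linear forms in them are independent. Lemma~\ref{unique} gives the claim.

Second, under this identification $w_0[\gamma,w_1]\cdots[\gamma,w_n]$ equals $w_0\otimes\dots\otimes w_n$ plus tensors having $1$ in one of the positions $1,\dots,n$. Projection to $\cW\otimes(\cW/\C)^{\otimes n}$ is therefore a left inverse. \hfill$\Box$\medskip

\begin{rmk}
Apart from the gauge flows, all these symmetries act nontrivially on the Lax operators. Suppose $Q\in\cS$ and $X_QP=X_Q\hat P=0$. Then $\Phi^{-1}X_Q\Phi\in\cD_-$ and $\hat\Phi^{-1}X_Q\hat\Phi\in\cD_+$ commute with $\p$ and have bounded degree in $x$. Looking at the highest power of $x$ in each length shows that they contain neither fields nor $x$. Setting $\bt=0$ and applying Proposition~\ref{reduce}, we find that $X_Q$ is a combination of the flows \eqref{gauge}.
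\end{rmk}

\begin{rmk}
Theorem~\ref{main}(ii) identifies two subalgebras.

The products $M^mP^p\hat M^{m'}\hat P^{-p'}$ act at $\bt=0$ by $g\mapsto x^m\p^p\,g\,x^{m'}\p^{p'}$. They span a copy of the commutator algebra of $\cW^{\mathrm{op}}\otimes\cW$.

The local operators $P$ and $\hat P^{-1}$ generate a free associative algebra. On its Lie polynomials, \eqref{bracket} is the Ihara bracket \cite{Ih} up to sign. In particular, the graded Grothendieck--Teichm\"uller Lie algebra \cite{Dr}, which consists of Lie polynomials with that bracket, embeds in the algebra of local symmetries.
\end{rmk}

\subsection{Symmetries of finite type}

\begin{dfn}\label{fin}
An operator $Q$ is of finite type if, for all $i$ and $j$, the terms of differential order $j$ in the coefficient of $\p^i$ in $Q|_{\bt=0}$ involve only finitely many of the fields $u_l$.
\end{dfn}

\begin{lem}\label{infinite}
Let $B\ne0$ be a multilinear normal series in $n\ge2$ copies of $\gamma$. Then there are $a,i,\br$ such that
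\[
x^a(c^1_{l_1})^{(r_1)}\cdots(c^n_{l_n})^{(r_n)}\p^i
\]
occurs in $B$ for infinitely many $\bl$ with $l_1<0$ and $l_2,\dots,l_n\ge0$.
\end{lem}
\begin{prf}
Apply \eqref{symbol} to $\varphi=p^{\bl}$. For fixed $a,\br,b$, it shows that the coefficient of the displayed term with $i=b+\sum l_j$ is a polynomial in $\bl$. One of these polynomials is nonzero, so it is nonzero at some integer point $\bl$ with $l_1<0$ and $l_2,\dots,l_n\ge0$. It is then nonzero at $(l_1-N,l_2+N,l_3,\dots,l_n)$ for all large $N$. These points all give the same $i$.
\end{prf}

\noindent{\it Proof of Theorem~\ref{main2}:}
For $Q=Q_{\log}$ we have $q=[\log\p,g]g^{-1}$. By \eqref{LR} this operator is annihilated by all $L_h$ and $R_h$, so $Q_{\log}\in\cS_0$.

Give $\p$, $x$ and $u_l^{(r)}$ the weights $1$, $-1$ and $r-l$. At $\bt=0$, each operator in \eqref{add} and each summand of \eqref{Qlog} is homogeneous and has bounded degree in $x$. It contains either only fields with $l<0$ or only fields with $l\ge0$. Fixing the power of $\p$ and the differential order therefore bounds all indices $l$. So these operators are of finite type.

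Conversely, let $Q\in\cS$ be of finite type, and put $\bt=0$. Decompose the normal series $q=q_0+q_1+q_2+\cdots$ by length. Subtracting a combination of the $M^mP^p$, we may assume $q_0=0$. Write $q_1=\alpha(\gamma)$ and $q_2=\beta(\gamma,\gamma)$, where
\[
\alpha(A)=\sum x^aA_{rs}w_{a,r,s}(\p),\qquad
\beta(A,A')=\sum x^aA_{r_1s_1}A'_{r_2s_2}w_{a,\br,\bs}(\p).
\]
We have $\gamma=u_+-u_-+u_-^2-u_-u_++\cdots$ and $Q=q+[u_-,q]+\cdots$. The part of $Q$ that is linear in both $u_-$ and $u_+$ is therefore $B(u_-,u_+)$, where
\[
B(\gamma^1,\gamma^2)=\Big(\gamma^1\alpha(\gamma^2)-\alpha(\gamma^1\gamma^2)-\beta(\gamma^1,\gamma^2)\Big)
-\Big(\alpha(\gamma^2)\gamma^1+\beta(\gamma^2,\gamma^1)\Big).
\]
Since $Q$ is of finite type, Lemma~\ref{infinite} gives $B=0$. The two brackets contain the copies in opposite orders, so each vanishes by Lemma~\ref{unique}. Eliminating $\beta$ gives
\[
\alpha(\gamma^1\gamma^2)=\alpha(\gamma^1)\gamma^2+\gamma^1\alpha(\gamma^2).
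\]
Substitute elements of $\cW$ for $\gamma^1,\gamma^2$. All series then terminate, and we see that $\alpha$ is a derivation of $\cW$.

Since $\ad\p$ maps $\cW$ onto itself, we can subtract an inner derivation so that $\p$ is annihilated. The image of $x$ then commutes with $\p$, so it has the form $h'(\p)+\kappa\p^{-1}$ with $h\in\C[z^{\pm1}]$ and $\kappa\in\C$. Hence
\[
\alpha=\ad w+\kappa[\log\p,\cdot\,]\qquad\text{on }\cW
\]
for some $w\in\cW$. An operator linear in $\gamma$ is determined by its values at $\gamma=x^r\p^l$, by induction on $r$. So the same formula holds for $\alpha(\gamma)$.

The operator $w-gwg^{-1}+\kappa[\log\p,g]g^{-1}$ corresponds to a combination of \eqref{add} and $Q_{\log}$. It has no term of length $0$, and its term of length $1$ is $\alpha(\gamma)$. Subtracting it, we may assume $q_0=q_1=0$.

Suppose $q\ne0$, and let $q_n$, $n\ge2$, be its first nonzero component. The part of $Q$ of length $n$ is obtained from $q_n$ by putting $\gamma=u_+-u_-$. The coefficient of each monomial in it is a nonzero multiple of the corresponding coefficient in the polarization of $q_n$. Lemma~\ref{infinite} now contradicts finite type. Thus $q=0$.

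Finally, suppose that $Q_{\log}$ lay in the span of \eqref{add}. Comparing terms of lengths $0$ and $1$ would give $[\log\p,\cdot\,]=\ad w$ for some $w\in\cW$. Then $w=h(\p)$ for a Laurent polynomial $h$ with $h'(z)=z^{-1}$, which is impossible. \hfill$\Box$

\section{Concluding remarks}

Theorems~\ref{main} and~\ref{main2} settle whether the additional symmetries of \cite{LW} are complete. Among symmetries of finite degree and finite type, they miss exactly one flow. When infinite sums of fields are admitted, the algebra grows to the completed free product, and nothing further occurs in finite degree.

The results are formal at $\Phi=\hat\Phi=1$, and we make no claim about analytic convergence of the mixed flows. The constraint $P^n=\hat P$ does not hold at this point, so the theorems do not classify the symmetries of the constrained KP hierarchies. We have also not determined how the mixed symmetries act on the tau functions of \cite{GHW,FGW}.

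\end{document}
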